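\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Denominators of differentially algebraic power series]
{A short proof of the Krattenthaler--Rivoal theorem on the denominators
of differentially algebraic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B37; Secondary 05A10, 11B65}
\keywords{Differentially algebraic power series, denominators,
factorial ratios, Narayana numbers}

\begin{abstract}
The coefficients $f_n$ of a differentially algebraic power series over
$\Qbar$ obey a non-linear recurrence in which one divides by the values of a
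polynomial~$M$. Krattenthaler and Rivoal showed that, if $M$ has degree $s$ and
only rational roots, then the denominator of $f_n$ divides
$\delta^{n+1}(\nu n+\nu)!^{2s}$ for suitable integers $\delta$ and~$\nu$.
We give a short proof which involves no $p$-adic analysis. Its only arithmetic
ingredients are the integrality of binomial coefficients and B\'ezout's identity
for two polynomials. One further inequality between integer parts yields the
explicit form of their theorem as well, with a constant that divides theirs.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Qbar$ for the algebraic closure of $\mathbb Q$. A series
$f=\sum_{n\ge0}f_nx^n\in\Qbar[[x]]$ is called {\em differentially algebraic} if
$x,f,f',f'',\dots$ are algebraically dependent over~$\Qbar$. The
{\em denominator} $d_n$ of $f_n$ is the smallest positive integer whose product
with $f_n$ is an algebraic integer.

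How large can $d_n$ be? Work of P\'olya and Popken, expounded by Mahler
in~\cite[Chapter~8]{Ma}, gives $d_n\le n^{\mathcal O(n\log n)}$, and Mahler
expected that the logarithm in the exponent could be replaced by something smaller.
Sibuya and Sperber~\cite{SS2} proved that each fixed prime contributes at most
$e^{\mathcal O(n)}$ to~$d_n$.

Mahler's starting point \cite[p.~194]{Ma} is that the coefficients of such a
series satisfy a recurrence
\begin{equation}\label{eq:rec}
M(n)f_{n+1}=\sum_{\sigma=\sigma_1}^{\sigma_2}\ \sum_{k=1}^{k_0}\
\sum_{\substack{j_1+\dots+j_k=n-\sigma\\ 0\le j_1,\dots,j_k\le n}}
P_{\sigma,k}(n,j_1,\dots,j_k)\,f_{j_1}\cdots f_{j_k},\qquad n\ge N.
\end{equation}
Here $N\ge0$, $k_0\ge1$, $\sigma_1$ and $\sigma_2$ are integers, the
$P_{\sigma,k}(n,j_1,\dots,j_k)$ are algebraic integers, and $M$ is a polynomial
with $M(n)\ne0$ for $n\ge N$. Note that $\sigma_1$ may be negative. We are
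concerned with the {\em split case}
\begin{equation}\label{eq:split}
M(n)=C\prod_{i=1}^s(a_in+b_i),
\end{equation}
where $C,s,a_1,\dots,a_s$ are positive integers and $b_1,\dots,b_s$ are integers.
(A negative $C$ is dealt with by changing the sign of the $P_{\sigma,k}$.)
Throughout, $D$ is a common denominator of $f_0,\dots,f_N$. Our purpose is to give
a simple proof of the following result of Krattenthaler and
Rivoal~\cite[Theorem~1]{KR}.

\begin{theo}\label{thm:1}
Let $(f_n)_{n\ge0}$ be a sequence of algebraic numbers that satisfies
\eqref{eq:rec}, with $M$ as in~\eqref{eq:split}. Then, for suitable positive
integers $\delta$ and $\nu$, we have
$$
d_n\mid\delta^{n+1}(\nu n+\nu)!^{2s},\qquad n\ge0.
$$
\end{theo}

Since $\ord_p(m!)\le m/(p-1)$, one obtains at once the following form of the bound of
Sibuya and Sperber, which is \cite[Corollary~1]{KR}.

\begin{coro}
Under the same assumptions, for every prime $p$ and every extension
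$|\cdot|_p$ of the $p$-adic absolute value to~$\Qbar$, we have
$$
|f_n|_p\le p^{\left(\ord_p(\delta)+\frac{2s\nu}{p-1}\right)(n+1)},\qquad n\ge0.
$$
\end{coro}

The only earlier proof known to us is the one in~\cite{KR}. It first transforms
\eqref{eq:rec} into a recurrence without negative~$\sigma$'s. It then multiplies
$f_n$ by two factorials for each linear factor of~$M$, and estimates the $p$-adic
valuation of the resulting factorial ratios in $j_1,\dots,j_k$. This estimate,
\cite[Proposition~1]{KR}, takes several pages, with cases according to the size
of~$p$, the exponent of the prime power, and various fractional parts.

From~\cite{KR} we retain the choice of the two factorials, the induction with its
power of~$D$, and the idea of shifting the index, a variant of which is due to
Sibuya and Sperber~\cite[Lemma~2.2]{SS1}. The simplification comes from building
the denominators out of a sequence $(E_m)_{m\ge0}$ such that $E_lE_m$ divides
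$E_{l+m}$. This single property takes care of all $k$ and all $\sigma$, and the
recurrence never has to be rewritten. To obtain it, we only need to know that,
for a fixed integer $c\ge1$, the numbers
\begin{equation}\label{eq:R}
R_c(u,v):=\frac{c!\,(u+v)!\,(u+v+c)!}{u!\,(u+c)!\,v!\,(v+c)!},\qquad u,v\ge0,
\end{equation}
have a common denominator. The reason is that they become integers when multiplied
by either of two coprime polynomials in~$v$.

The numbers $R_1(u,v)$ are the Narayana numbers. For general $c$, the numbers
\eqref{eq:R} occur in the work of Borwein, Straub and Vignat~\cite{BSV} on
random walks. In that context, Hare and McKay~\cite{HM} already proved that they have
a common denominator. We shall not use their result, since the direct argument takes
only a few lines.

Theorem~\ref{thm:1} is proved in \S\S\ref{ssec:neg}--\ref{ssec:main}, by way of the
more precise Theorem~\ref{thm:2}. In~\S\ref{ssec:const}, which is not needed for
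Theorem~\ref{thm:1}, we make the constant explicit and recover the refined bound
\cite[Theorem~2]{KR}. Section~\ref{sec:ex} contains three examples.

\section{Proof of Theorem \ref{thm:1}}

We write $x_+:=\max\{x,0\}$ and put $r:=(-\sigma_1)_+$.

\subsection{An inequality that absorbs negative $\sigma$'s}\label{ssec:neg}

We measure an index $j$ by $(j-r)_+$ rather than by $j$ itself.

\begin{lem}\label{lem:1}
If $n\ge r$, the indices of every term on the right-hand side
of~\eqref{eq:rec} satisfy
$$
(j_1-r)_++\dots+(j_k-r)_+\le n-r.
$$
\end{lem}

\begin{proof}
If at most one $j_t$ exceeds $r$, this follows from $j_t\le n$. Otherwise the
left-hand side is at most $j_1+\dots+j_k-2r=n-\sigma-2r\le n-r$.
\end{proof}

\subsection{The main result}\label{ssec:main}

For integers $c$ and $u\ge0$, define the positive integer
$$
G_c(u):=\begin{cases}
u!\,(u+c)!/c!&\text{if }c\ge1,\\
\big((u+c)_+\big)!&\text{if }c\le0.
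\end{cases}
$$
Let $K_c$ be the least positive integer such that
\begin{equation}\label{eq:K}
G_c(u)\,G_c(v)\mid K_c\,G_c(u+v)\qquad\text{for all }u,v\ge0.
\end{equation}
Its existence is shown in Proposition~\ref{prop:1} below. We put
$c_i:=a_ir+b_i-a_i$ and $K:=K_{c_1}\cdots K_{c_s}$, and we define
$$
E_0:=1,\qquad E_m:=C^mK^{m-1}\prod_{i=1}^sG_{c_i}(a_im)\quad\text{for }m\ge1.
$$

\begin{theo}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, suppose that $N\ge r$ and that
$a_iN+b_i-a_i\ge0$ for all~$i$. Then, for all $n\ge0$,
\begin{equation}\label{eq:precise}
d_n\mid D^{(k_0-1)m+1}E_m,\qquad\text{where }m=(n-r)_+.
\end{equation}
In particular, for all $n\ge N$,
\begin{equation}\label{eq:explicit}
d_n\ \Big|\ C^nD^{(k_0-1)n+1}K^n\prod_{i=1}^s(a_in)!\,(a_in+b_i-a_i)!.
\end{equation}
\end{theo}

This implies Theorem~\ref{thm:1}. Indeed, the two conditions on $N$ can be met by
increasing $N$ and adjusting $D$ accordingly. We then take
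$\delta:=CD^{k_0}K$ and $\nu:=\max_i\max\{a_i,b_i\}$, and we use
\eqref{eq:explicit} for $n\ge N$ and $d_n\mid D$ for $n<N$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The integers $E_m$ have the two properties
\begin{alignat}{2}
E_l\,E_m&\mid E_{l+m}&\qquad&\text{for }l,m\ge0,\label{eq:A}\\
M(n)\,E_{n-r}&\mid E_{n+1-r}&&\text{for }n\ge N.\label{eq:B}
\end{alignat}
The first is trivial if $lm=0$. Otherwise it follows from~\eqref{eq:K},
because $E_{l+m}$ contains one more factor $K$ than $E_lE_m$. For the second,
observe that, for $u\ge1$, the quotient $G_c(u)/G_c(u-1)$ is an integer, and that it is
a multiple of $u+c$ if $u+c\ge1$. For $c=c_i$ and $u=a_i(n+1-r)$ we have
$u+c=a_in+b_i\ge1$, whence~\eqref{eq:B}.

We prove \eqref{eq:precise} by induction. It holds for the indices $0,\dots,N$ by the
definition of~$D$. Assume that it holds up to some $n\ge N$, and let $m:=n-r$.
Consider a product $f_{j_1}\cdots f_{j_k}$ in~\eqref{eq:rec}, and put
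$m_t:=(j_t-r)_+$. Its denominator divides
$$
D^{(k_0-1)(m_1+\dots+m_k)+k}\,E_{m_1}\cdots E_{m_k}.
$$
We have $k\le k_0$, and $m_1+\dots+m_k\le m$ by Lemma~\ref{lem:1}. In view
of~\eqref{eq:A}, the displayed number therefore divides $D^{(k_0-1)(m+1)+1}E_m$.
By~\eqref{eq:rec}, $d_{n+1}$ divides $D^{(k_0-1)(m+1)+1}M(n)E_m$,
and \eqref{eq:B} completes the induction.

Finally, for $n\ge N$ we have $a_i(n-r)+c_i=a_in+b_i-a_i\ge0$. Hence
$G_{c_i}(a_i(n-r))$ divides $(a_in)!\,(a_in+b_i-a_i)!$, which
gives~\eqref{eq:explicit}.
\end{proof}

It remains to justify the definition of $K_c$.

\begin{prop}\label{prop:1}
For every integer $c$, there is a positive integer $K_c$ satisfying~\eqref{eq:K}.
For $c\le0$ we have $K_c=1$.
\end{prop}

\begin{proof}
If $c\le0$, then $(u+c)_++(v+c)_+\le(u+v+c)_+$, and the claim follows because
$x!\,y!$ divides $(x+y)!$.

Let $c\ge1$. Then $G_c(u+v)/\big(G_c(u)G_c(v)\big)$ is the number $R_c(u,v)$
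in~\eqref{eq:R}. Regrouping the factorials, we find
\begin{align*}
\binom{v+c}{c}R_c(u,v)&=\binom{u+v}{v}\binom{u+v+c}{v},\\
\binom{v}{c}R_c(u,v)&=\binom{u+v}{u+c}\binom{u+v+c}{u},
\end{align*}
where both sides of the second identity vanish if $v<c$. The polynomials
$\binom{X+c}{c}$ and $\binom Xc$ are coprime in $\mathbb Q[X]$, since their roots are
$-1,\dots,-c$ and $0,\dots,c-1$, respectively. Hence there are $A,B\in\mathbb Z[X]$ and a
positive integer $L$, depending only on~$c$, such that
$$
A(X)\binom{X+c}{c}+B(X)\binom Xc=L.
$$
Setting $X=v$ and multiplying by $R_c(u,v)$, we see that $L\,R_c(u,v)$ is an integer
for all $u,v\ge0$.
\end{proof}

Theorems~\ref{thm:1} and~\ref{thm:2} are now proved. For $c=1$, the last argument is
the familiar one that writes a Catalan or Narayana number as a difference
of two integers by means of $(v+1)-v=1$.

\subsection{An explicit value for the constant}\label{ssec:const}

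The proof above is effective, as $L$ is produced by the Euclidean algorithm.
A closed formula comes from Landau's classical method~\cite{La} for factorial ratios.

\begin{prop}\label{prop:2}
For $c\ge1$, the integer $K_c$ divides $\binom{2c-1}{c}$.
\end{prop}

\begin{proof}
We must show that
$$
\binom{2c-1}{c}R_c(u,v)
=\frac{(2c-1)!\,(u+v)!\,(u+v+c)!}{(c-1)!\,u!\,v!\,(u+c)!\,(v+c)!}
$$
is an integer. By Legendre's formula $\ord_p(m!)=\sum_{\ell\ge1}\fl{m/p^\ell}$, it
suffices to check that, for every positive integer~$q$,
\begin{multline*}
\fl{\frac{2c-1}q}+\fl{\frac{u+v}q}+\fl{\frac{u+v+c}q}\\
\ge\fl{\frac{c-1}q}+\fl{\frac uq}+\fl{\frac vq}+\fl{\frac{u+c}q}+\fl{\frac{v+c}q}.
\end{multline*}
The difference of the two sides has period $q$ in each of $u$, $v$ and~$c$, so we may
assume that $u$, $v$ and $c-1$ lie in $\{0,\dots,q-1\}$. The first three terms on the right
then vanish. Each of the last two is at most~$1$, and at most the last term on the left.
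This settles the matter unless both are equal to~$1$. In that case
$(2c-1)+(u+v)\ge2q-1$, so that one of the first two terms on the left is positive as well.
\end{proof}

We can now recover \cite[Theorem~2]{KR}. That theorem concerns the case $\sigma_1=0$,
in which $r=0$ and $c_i=b_i-a_i$. Under our hypothesis on~$N$, it
asserts~\eqref{eq:explicit} with $K$ replaced by
$$
\Pi=\prod_{i=1}^s\Bigg(\big((c_i)_+\big)!^{\,k_0-1}
\prod_{\substack{p\text{ prime}\\ p<2\max_jc_j}}
p^{\lceil\log_p\max\{c_i,1\}\rceil}\Bigg).
$$
By Legendre's formula, a prime power $p^e>1$ that divides $\binom{2c-1}c$ is at most $2c-1$.
Thus $p<2c$ and $p^{e-1}<c$, that is, $e\le\lceil\log_pc\rceil$. Propositions~\ref{prop:1}
and~\ref{prop:2} now show that $K$ divides~$\Pi$, as required.

We add two remarks, neither of which is used in the proofs. First, Hare and
McKay~\cite{HM} proved that $\binom{2c-1}{c}\mid K_c\mid(2c-1)!/c!$, and conjectured that
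$K_c=\binom{2c-1}{c}$. Proposition~\ref{prop:2} confirms this. Up to a factor~$2$, it is also
implicit in Dixon's identity, which can be written as
$$
\binom{2c}{c}R_c(u,v)=\sum_{j\in\mathbb Z}(-1)^j\binom{u+v}{u+j}\binom{u+v}{v+j}\binom{2c}{c+j}.
$$

Second, the termwise estimate \cite[Proposition~1(2)]{KR} is too strong as printed in the
arXiv version. For $s=a_1=1$, $b_1=5$, $\sigma=0$, $n=k=3$ and $j_1=j_2=j_3=1$, it
gives the lower bound $-1$ for $\ord_5(4!\,7!/5!^3)=-2$. As we have just seen, the two
theorems of~\cite{KR} are unaffected. In our proof, it is the exponent $m-1$ of $K$ in $E_m$
that allows for products with any number of factors.

\section{Examples}\label{sec:ex}

We apply \eqref{eq:precise} and Proposition~\ref{prop:2} to three recurrences
taken from~\cite{KR}.

\subsection{A Riccati equation}

For an integer $a\ge1$, the power series solution of $xy'-xy^2+ay=a$ is given by $f_0=1$ and
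$$
(n+a+1)f_{n+1}=\sum_{j=0}^nf_jf_{n-j},\qquad n\ge0.
$$
Here $N=r=0$, $C=D=1$ and $c_1=a$, so that
$$
\binom{2a-1}{a}^{n-1}\,\frac{n!\,(n+a)!}{a!}\,f_n\in\mathbb Z,\qquad n\ge1.
$$
It is suggested in \cite[\S1]{KR}, on numerical grounds, that $n!\,(n+a)!\,f_n$ is
already an integer. This fails in general. For $a=4$ we have $f_1=1/5$,
$f_2=1/15$ and $f_3=13/525$, while $25$ does not divide $3!\,7!$.

\subsection{The Gregory coefficients}

The Taylor coefficients $g_n$ of $x/\log(1+x)$ satisfy $g_0=1$, $g_1=1/2$ and
$$
(n+2)g_{n+1}=-(n-1)g_n-\sum_{j=1}^ng_jg_{n+1-j},\qquad n\ge1.
$$
This recurrence has $\sigma_1=-1$, and Theorem~\ref{thm:2} applies to it as it stands, with
$N=r=C=1$ and $D=k_0=c_1=2$. We obtain
$6^{n-1}(n-1)!\,(n+1)!\,g_n\in\mathbb Z$ for $n\ge1$. The general theorem of~\cite{KR}
leads to $24^n$ in place of $6^{n-1}$. Sharper results are known for this particular
sequence; see \cite[\S3.3]{KR}.

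\subsection{The Weierstra{\ss} function}

Write $\wp(x)=x^{-2}+\sum_{n\ge0}u_nx^{2n+2}$, and suppose that $u_0$ and $u_1$ are algebraic,
with common denominator~$D$. We have
$$
n(2n+7)\,u_{n+1}=3\sum_{j=0}^{n-1}u_ju_{n-1-j},\qquad n\ge1.
$$
Now $r=0$, $N=1$, $c_1=-1$ and $c_2=5$, so that $K$ divides $\binom95=126$. Hence
$$
D^{n+1}\,126^{n-1}\,(n-1)!\,(2n)!\,\frac{(2n+5)!}{5!}\,u_n
$$
is an algebraic integer for $n\ge1$. Compared with \cite[\S3.4]{KR}, the constant $2520$ has become
$126$, and a factor $n!$ has disappeared. More generally, \eqref{eq:precise} contains only one
factorial, instead of two, for each $i$ with $c_i\le0$.

\end{document}
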